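\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sltwo}{{\mathfrak{sl}_2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\theoremstyle{plain}
\newtheorem{Claim}{Claim}[section]
\newtheorem{Def}[Claim]{Definition}
\newtheorem{corollary}[Claim]{Corollary}
\newtheorem{Lemma}[Claim]{Lemma}
\newtheorem{Theorem}[Claim]{Theorem}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\title{Signs and roots of the $\mathfrak{sl}_2$ weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
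\maketitle
\tableofcontents

\section{Introduction}

A \textbf{chord diagram} of order $n$ is a way to join $2n$ points of an oriented circle in pairs, called \textbf{chords}. Functions on chord diagrams that obey the four-term relations are known as \textbf{weight systems}. By the theorems of Vassiliev \cite{V} and Kontsevich \cite{Ko}, in characteristic zero they describe the finite type invariants of framed knots. The colored Jones polynomial gives rise to the weight system of the Lie algebra $\sltwo$. It assigns to a diagram $D$ of order $n$ a monic polynomial $w_D(c)$ of degree $n$ in the Casimir element $c$. Chmutov and Lando \cite{ChL} showed that $w_D$ is determined by the \textbf{intersection graph} of $D$, which records the pairs of crossing chords.

The polynomials $w_D$ are usually found from the recurrence relations of Chmutov and Varchenko \cite{ChV}, and explicit answers are known for few families. Zakorko \cite{Za} found them for complete graphs, and Zinova and Kazarian \cite{ZK} for complete bipartite graphs. Zakorko and Zinova \cite{ZZ} then proved a duality under graph complementation, which gives the values on complete split graphs.

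The computed values look like chromatic polynomials. Both invariants are monic and multiplicative, satisfy the four-term relations, and take the value $c(c-1)^{n-1}$ on trees. The coefficients of a chromatic polynomial alternate in sign, so it has no negative roots. Huh \cite{Huh} proved that their absolute values form a log-concave sequence without internal zeros, and hence a unimodal one. Kazarian and Lando \cite[Section 3.3.2]{KL} drew attention to the analogy and suggested that Huh's theorem holds for the $\sltwo$ weight system as well. Small diagrams support this. For instance, the values on the complete graphs $K_4$ and $K_5$ are
\[
c^4-6c^3+13c^2-7c,\qquad c^5-10c^4+45c^3-79c^2+38c .
\]

Our main result is that the analogue of Huh's theorem is false, and that even the alternation of signs fails.

\begin{Theorem}\label{thm:main}
There is a number $T>0$ for which the following assertions hold.
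\begin{enumerate}
\item For every real $c\le -T$ there is a chord diagram $D$, of some order $n$, such that $(-1)^n w_D(c)<0$.
\item The real roots of the polynomials $w_D$ are dense in $(-\infty,-T]$.
\item For infinitely many chord diagrams $D$, the coefficients of $w_D$ do not alternate in sign, and the sequence of their absolute values is not unimodal.
\end{enumerate}
All three assertions remain true if only diagrams with connected intersection graphs are allowed.
\end{Theorem}

The starting point of the proof is a formula valid for every chord diagram. Cut the circle and number the ends of the chords by $1,\dots,2n$. To a chord with ends $l<r$ assign two copies of the row
\[
(0,\dots,0,\ a,\ 1,\dots,1,\ 1-a,\ 0,\dots,0),
\]
where $a$ stands in position $l$ and $1-a$ in position $r$. These rows form a $2n\times 2n$ matrix $M_D(a)$.

\begin{Theorem}\label{thm:per}
For every chord diagram $D$ of order $n$ and every $a\in\mathbb C$ we have
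\[
w_D\bigl(a(a-1)\bigr)=\left(-\tfrac12\right)^n\per M_D(a).
\]
\end{Theorem}

For example, for two crossing chords and $b=1-a$, $c=-ab$, we get
\[
\frac14\per\begin{pmatrix}a&1&b&0\\a&1&b&0\\0&a&1&b\\0&a&1&b\end{pmatrix}=ab(1+ab)=c(c-1).
\]

Permanents have appeared in this subject before. Bar-Natan and Garoufalidis \cite{BG} wrote the leading coefficient of the deframed $\sltwo$ weight system as a permanent. Garoufalidis and Loebl \cite{GL} wrote the whole deframed weight system as the permanent of a $3n\times 3n$ matrix with entries of both signs. The new feature of $M_D(a)$ is that its entries are nonnegative for $0<a<1$. Its permanent is then positive, since the two rows of each chord can be matched with the two ends of this chord. So the expected sign is correct near the origin.

\begin{corollary}\label{cor:pos}
If $-\frac14\le c<0$, then $(-1)^n w_D(c)>0$ for every chord diagram $D$ of order $n$.
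\end{corollary}

We also make precise the common observation (see \cite{KL,ZZ}) that the $\sltwo$ weight system is hard to compute. The first assertion below is a counterpart of the theorem of Jaeger, Vertigan and Welsh \cite{JVW} on the Tutte polynomial. The excluded point $c=0$ is trivial, since $w_D(0)=0$ for every nonempty $D$.

\begin{Theorem}\label{thm:hard}
For every fixed algebraic number $c\ne0$, computing $w_D(c)$ from $D$ is $\#\mathrm P$-hard under polynomial-time Turing reductions. If $-\frac14\le c<0$, then $|w_D(c)|$ nevertheless admits a fully polynomial randomized approximation scheme.
\end{Theorem}

The proof of Theorem~\ref{thm:main} uses three limit transitions, each of which preserves signs. The first one leads from chord diagrams to graphs with ordered vertices, for which Theorem~\ref{thm:per} becomes a state sum. The second one turns the state sum of a long chain with a few extra edges into an average over Brownian paths. The third one turns this average into a Gaussian moment. The corresponding covariance matrix is indefinite, because $\pi<4$, and this forces a negative value. The argument proves existence: it gives neither a numerical value of $T$ nor a small counterexample.

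Section~\ref{sec:notation} lists the notation. In Section~\ref{sec:cd} we recall the construction of the weight system and prove Theorem~\ref{thm:per}. The first limit transition is carried out in Section~\ref{sec:graphs}, and the other two in Section~\ref{sec:intervals}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In the Appendix we prove Theorem~\ref{thm:hard}, using the eigenbasis of \cite{ZZ}, and apply Theorem~\ref{thm:per} to complete graphs.

\textbf{Keywords}: chord diagram, $\sltwo$ weight system, permanent, unimodality, real roots, computational complexity

\section{Notation}\label{sec:notation}

\begin{tabular}{c p{0.78\textwidth}}
$w_D(c)$ & the value of the $\sltwo$ weight system on a chord diagram $D$;\\
$f_D(t)$ & the polynomial $(-1)^n w_D(-t)$, where $n$ is the order of $D$;\\
$a,\ \delta,\ t$ & parameters related by $\delta=2a-1$ and $t=-c=a(1-a)=(1-\delta^2)/4$;\\
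$i$ & the imaginary unit;\\
$\ff{x}{k}$ & the falling factorial $x(x-1)\cdots(x-k+1)$;\\
$\cP_d$ & the space of polynomials in $z$ of degree at most $d$;\\
$\partial_j,\ \partial_{<j}$ & the operators $\partial/\partial z_j$ and $\sum_{k<j}\partial/\partial z_k$;\\
$u_k$ & $c-k(k+1)/2$, an eigenvalue of the chord adding operator $S$;\\
$F_G(\delta)$ & the state sum of an ordered graph $G$;\\
$\omega_m(\alpha,\beta)$ & the weight of a vertex of degree $m$ in this state sum;\\
$\Phi_{\bI}(\delta)$ & the integral associated to a system of intervals $\bI$;\\
$\langle P\rangle_K$ & the Wick average of a polynomial $P$ with covariance matrix $K$.
\end{tabular}

\section{Chord diagrams}\label{sec:cd}

In this section we fix the normalization of the weight system and express it as a permanent. For background, see \cite{CDM}.

\subsection{The $\sltwo$ weight system}

Cutting the circle of a chord diagram, we obtain an \textbf{arc diagram} on a line, with ends $1,\dots,2n$. Endow $\sltwo$ with one half of the Killing form, and choose an orthonormal basis $x_1,x_2,x_3$ with $[x_\alpha,x_\beta]=i\sum_\gamma\varepsilon_{\alpha\beta\gamma}x_\gamma$. Put
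\[
\Omega=\sum_\alpha x_\alpha\otimes x_\alpha,\qquad c=\sum_\alpha x_\alpha^2\in U(\sltwo).
\]
Place a copy of $\Omega$ at the two ends of each chord and multiply the $2n$ factors in $U(\sltwo)$, with the factor at the point $1$ on the right.

\begin{Claim}[\cite{BN,Ko,ChV}]\label{claim:basic}
The result does not depend on the cutting point. It is a monic polynomial $w_D(c)$ of degree $n$ with integer coefficients. Adding a \textbf{leaf}, that is, a chord crossing exactly one chord, multiplies it by $c-1$.
\end{Claim}

Multiplying in the opposite order gives the same polynomial, because the antiautomorphism $x\mapsto-x$ of $U(\sltwo)$ reverses words of even length and fixes $c$.

It is convenient to work with
\[
f_D(t)=(-1)^n w_D(-t).
\]
We say that the coefficients of $w_D$ \textbf{alternate in sign} if $f_D$ has no negative coefficients. To compute $f_D(t)$, one places $-\Omega$ on each chord and evaluates the product in any representation in which $c$ acts as $-t$.

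\subsection{The weight system as a permanent}

Identify $\sltwo$ with $\cP_2$, with the bracket $[p,q]=pq'-qp'$. The nonzero scalar products of the monomials are $(z,z)=1$ and $(1,z^2)=-2$. Writing tensors as polynomials in several variables, we get
\begin{equation}\label{eq:Omega}
-\Omega=\tfrac12(z_1-z_2)^2 .
\end{equation}
The formula $\varphi_a(q)=q\,\partial+aq'$, where $\partial=d/dz$, defines a representation of $\sltwo$ on $\mathbb C[z]$. The Casimir element multiplies $z^p$ by
\[
(p+a)^2-\tfrac12(p+1)(p+2a)-\tfrac12p(p-1+2a)=a(a-1).
\]

For a polynomial $A(\xi,\eta)=\sum A_{kp}\,\xi^k\eta^p$ and $Q\in\mathbb C[z]$, denote by $A[Q]$ the differential operator $\sum A_{kp}\,Q^{(k)}\partial^p$. The Leibniz rule gives, by induction on $L$,
\begin{equation}\label{eq:Leibniz}
A_L[Q_L]\cdots A_1[Q_1]\,1=\Bigl(\prod_{j}A_j(\partial_j,\partial_{<j})\Bigr)Q_1(z_1)\cdots Q_L(z_L)\Big|_{z_1=\dots=z_L=z}.
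\end{equation}
Note also that for $l<r$ and any scalar $x$,
\begin{equation}\label{eq:entries}
(\partial_{<j}+x\partial_j)(z_l-z_r)=
\begin{cases}
x,& j=l,\\
1,& l<j<r,\\
1-x,& j=r,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
We have $\varphi_a(q)=A[q]$ for $A=\eta+a\xi$. By \eqref{eq:Omega} and \eqref{eq:Leibniz},
\[
f_D\bigl(a(1-a)\bigr)=2^{-n}\prod_{j=1}^{2n}(\partial_{<j}+a\partial_j)\prod_{\text{chords }(l,r)}(z_l-z_r)^2 .
\]
Here $2n$ derivations with constant coefficients act on a product of $2n$ linear forms. The result is the permanent of the matrix of values of the derivations on the forms. By \eqref{eq:entries}, this matrix is $M_D(a)$.
\end{proof}

\section{$\sltwo$ weight system on ordered graphs}\label{sec:graphs}

In this section we allow several chords to have a common end. The resulting state sums are limits of positive multiples of the numbers $f_D(t)$.

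\subsection{The operator of adding a chord}

We say that the irreducible $\sltwo$-module of dimension $2k+1$ has \textbf{spin} $k$. Surrounding a segment of an arc diagram by a new chord amounts to applying the operator
\[
S(u)=\sum_\alpha x_\alpha ux_\alpha
\]
to the product of the factors in this segment. This is the chord adding operator of \cite{Za,ZK,ZZ}. We have $\sum_\alpha[x_\alpha,[x_\alpha,u]]=2cu-2S(u)$. Hence, if $u$ lies in a submodule of spin $k$ for the adjoint action, then
\begin{equation}\label{eq:uk}
S(u)=u_k\,u,\qquad u_k=c-\frac{k(k+1)}2 .
\end{equation}

The module $\sltwo^{\otimes m}$ contains only spins $k\le m$, and spin $m$ occurs once. For $c<0$, high powers of $S$ single out this top component. We now compute its action. The answer is a classical Rankin--Cohen bracket; compare \cite{CMZ}.

\begin{Lemma}\label{lem:top}
Let $q_1,\dots,q_m\in\cP_2$. Project $q_1\otimes\dots\otimes q_m$ to the component of spin $m$, multiply the factors in $U(\sltwo)$, and apply $\varphi_a$. The result is $B_m[q_1\cdots q_m]$, where $\delta=2a-1$ and
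\[
B_m(\xi,\eta)=\sum_{k=0}^m\binom mk\frac{\ff{(m+\delta)}{k}}{\ff{(2m)}{k}}\,\xi^k\eta^{m-k}.
\]
\end{Lemma}

\begin{proof}
The space $\cP_{2m}$ with the action $q\cdot Q=qQ'-mq'Q$ is irreducible of spin $m$. Multiplication of polynomials is an equivariant surjection $\cP_2^{\otimes m}\to\cP_{2m}$, so it has the same kernel as the projection. Thus both operators in question are linear functions of the polynomial $q_1\cdots q_m$.

The powers $(z-\zeta)^{2m}$ span $\cP_{2m}$, so we may assume that every $q_j$ equals $q=(z-\zeta)^2$. The element $q$ is nilpotent, and therefore $q^{\otimes m}$ already lies in the component of spin $m$. Now $\varphi_a(q)(z-\zeta)^p=(p+1+\delta)(z-\zeta)^{p+1}$, whence
\[
\varphi_a(q)^m(z-\zeta)^p=\ff{(p+m+\delta)}{m}\,(z-\zeta)^{p+m}.
\]
On the other hand,
\[
B_m[q^m](z-\zeta)^p=\sum_k\binom mk\ff{(m+\delta)}{k}\,\ff{p}{m-k}\,(z-\zeta)^{p+m}.
\]
The two expressions agree by the Vandermonde identity.
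\end{proof}

\subsection{A state sum}

An \textbf{ordered graph} is a finite graph with linearly ordered vertices, without loops or isolated vertices. Multiple edges are allowed. Denote by $m_j$ the degree of the vertex $j$.

Give each edge two distinguishable \textbf{tokens}. A \textbf{placement} puts each token of an edge with ends $l<r$ at some vertex $j$ with $l\le j\le r$, in such a way that every vertex $j$ receives exactly $m_j$ tokens. Let $\alpha_j$ be the number of tokens at $j$ whose edge has left end $j$, and let $\beta_j$ be the number of those whose edge has right end $j$.

\begin{Def}
The \textbf{state sum} of an ordered graph $G$ with $e$ edges is
\[
F_G(\delta)=2^{-e}\sum_{\text{placements}}\ \prod_j\omega_{m_j}(\alpha_j,\beta_j),
\qquad
\omega_m(\alpha,\beta)=m!\,\frac{\ff{(m+\delta)}{\alpha}\,\ff{(m-\delta)}{\beta}}{\ff{(2m)}{\alpha+\beta}} .
\]
The weight $\omega_m(\alpha,\beta)$ is defined whenever $\alpha,\beta\ge0$ and $\alpha+\beta\le2m$.
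\end{Def}

Construct a chord diagram $D(G,N)$ as follows. Replace each vertex $j$ by a \textbf{cluster} of $m_j$ consecutive points, one for each edge at $j$, in some fixed order. This turns the edges into chords. Then surround each cluster by $N$ nested chords. If $G$ is connected and $N\ge1$, then the intersection graph of $D(G,N)$ is connected.

\begin{Lemma}\label{lem:graphs}
Suppose that $t=(1-\delta^2)/4$ is real and positive. Then
\[
F_G(\delta)=\lim_{N\to\infty}f_{D(G,N)}(t)\prod_j\Bigl(t+\frac{m_j(m_j+1)}2\Bigr)^{-N}.
\]
In particular, $F_G(\delta)$ is real.
\end{Lemma}

\begin{proof}
Decompose the space $\sltwo^{\otimes m_j}$ attached to each cluster according to spin. By \eqref{eq:uk}, the nested chords multiply the contribution of spin $k$ to $f_{D(G,N)}(t)$ by $(t+k(k+1)/2)^N$. So only the top spin of each cluster survives in the limit. By Lemma~\ref{lem:top} and \eqref{eq:Leibniz}, the limit equals
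\begin{equation}\label{eq:limit}
2^{-e}\prod_jB_{m_j}(\partial_j,\partial_{<j})\prod_{\text{edges }(l,r)}(z_l-z_r)^2 .
\end{equation}

Define a linear functional $\Lambda_m$ on polynomials in $x$ of degree at most $m$ by $\Lambda_m(x^k)=\ff{(m+\delta)}{k}/\ff{(2m)}{k}$. Then
\[
B_m(\partial_j,\partial_{<j})=\Lambda_m\bigl((\partial_{<j}+x\partial_j)^m\bigr).
\]
Regard the $2e$ linear factors in \eqref{eq:limit} as the tokens. Each of them must be differentiated exactly once. The $m_j$ derivations of the vertex $j$ can be matched with given $m_j$ tokens in $m_j!$ ways. By \eqref{eq:entries}, expression \eqref{eq:limit} is therefore
\[
2^{-e}\sum_{\text{placements}}\ \prod_j m_j!\,\Lambda_{m_j}\bigl(x^{\alpha_j}(1-x)^{\beta_j}\bigr).
\]
It remains to check that $m!\,\Lambda_m(x^\alpha(1-x)^\beta)=\omega_m(\alpha,\beta)$. For $\beta=0$ this is the definition. The general case follows by induction from the identity
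\[
\omega_m(\alpha,\beta+1)=\omega_m(\alpha,\beta)-\omega_m(\alpha+1,\beta),
\]
which holds because $(m+\delta-\alpha)+(m-\delta-\beta)=2m-\alpha-\beta$.
\end{proof}

\section{Systems of intervals}\label{sec:intervals}

In this section we pass from ordered graphs to a continuous model, and show that this model takes negative values.

\subsection{The limit of long chains}

A \textbf{system of intervals} is a finite sequence $\bI=(I_1,\dots,I_n)$, where $I_v=[l_v,r_v]$ and $0<l_v<r_v$. For a point $\sigma=(\sigma_1,\sigma_1',\dots,\sigma_n,\sigma_n')$ of $\prod_vI_v^2$, define the step function
\[
E_\sigma(s)=\sum_{v=1}^n\bigl(\mathbf 1_{l_v<s}+\mathbf 1_{r_v<s}-\mathbf 1_{\sigma_v<s}-\mathbf 1_{\sigma'_v<s}\bigr).
\]
It has compact support, and $|E_\sigma|\le2n$.

\begin{Def}
The \textbf{integral of the system} $\bI$ is the entire function
\[
\Phi_{\bI}(\delta)=\int_{\prod_vI_v^2}\exp\Bigl(-\int_0^\infty E_\sigma(s)\bigl(E_\sigma(s)-\delta\bigr)\,ds\Bigr)\,d\sigma .
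\]
\end{Def}

Dilating all the intervals by a factor $\lambda>0$, we get
\begin{equation}\label{eq:scale}
\lambda^{-2n}\,\Phi_{\lambda\bI}(\delta)=\int_{\prod_vI_v^2}\exp\Bigl(-\lambda\int_0^\infty E_\sigma(E_\sigma-\delta)\,ds\Bigr)\,d\sigma .
\end{equation}

Fix an integer $\tau$ such that $r_v<2\tau$ for all $v$. Let $W$ be a large integer, and put $L=\tau W$. The \textbf{chain} $R_W$ is the ordered graph on the vertices $0,1,\dots,L$ in which any two consecutive vertices are joined by $W$ edges. Let $G_W$ be obtained from $R_W$ by adding, for each $v$, one edge with ends $\lfloor Wl_v/2\rfloor$ and $\lfloor Wr_v/2\rfloor$. For large $W$, these two ends are distinct and differ from $0$ and $L$.

In a placement for $R_W$, the $2W$ tokens between two consecutive vertices must be divided equally between them. Hence
\begin{equation}\label{eq:chain}
F_{R_W}(\delta)=2^{-WL}\binom{2W}{W}^{L}\omega_W(W,0)\,\omega_W(0,W)\,\omega_{2W}(W,W)^{L-1}.
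\end{equation}
For $\delta\in i\mathbb R$, the factors involving $\delta$ are nonzero and come in complex conjugate pairs. So $F_{R_W}(\delta)>0$.

\begin{Lemma}\label{lem:chain}
For $\delta\in i\mathbb R$ we have
\[
\Phi_{\bI}(\delta)=\lim_{W\to\infty}\frac{2^n}{W^{4n}}\cdot\frac{F_{G_W}(\delta)}{F_{R_W}(\delta)} .
\]
In particular, $\Phi_\bI$ is real on the imaginary axis.
\end{Lemma}

\begin{proof}
The implied constants below depend only on $\bI$, $\tau$ and $\delta$. Call the added edges and their $2n$ tokens \emph{new}, and fix the positions of the new tokens. For $1\le j\le L$, let $E_j$ be the number of ends of new edges at the vertices $0,\dots,j-1$, minus the number of new tokens at these vertices. Then $|E_j|\le2n$ and $E_1=E_L=0$.

Count the tokens that the vertices $0,\dots,j-1$ must receive. We obtain a placement if and only if, for every $j$, exactly $W+E_j$ of the $2W$ tokens of the chain between $j-1$ and $j$ go to $j-1$. We compare the total weight of these placements with \eqref{eq:chain}, factor by factor. The vertices $0$ and $L$ have the same weights as in \eqref{eq:chain}. For the other vertices we use the identities
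\begin{gather}
\frac{\omega_m(\alpha+1,\beta)}{\omega_m(\alpha,\beta)}=\frac{m+\delta-\alpha}{2m-\alpha-\beta},\qquad
\frac{\omega_m(\alpha,\beta+1)}{\omega_m(\alpha,\beta)}=\frac{m-\delta-\beta}{2m-\alpha-\beta},\label{eq:r1}\\
\frac{\omega_{m+1}(\alpha+1,\beta+1)}{\omega_m(\alpha,\beta)}=\frac{(m+1)^2-\delta^2}{2(2m+1)}.\label{eq:r2}
\end{gather}

\begin{enumerate}
\item The choice of the tokens of the chain between $j-1$ and $j$ gives the ratio
\[
\binom{2W}{W+E_j}\Big/\binom{2W}{W}=\exp\Bigl(-\frac{E_j^2}W+O(W^{-2})\Bigr).
\]

\item Suppose that $0<j<L$ and that $j$ carries neither an end of a new edge nor a new token. Then $E_{j+1}=E_j$, and the weight of $j$ is $\omega_{2W}(W+E_j,W-E_j)$. By \eqref{eq:r1}, for bounded $E$,
\[
\frac{\omega_{2W}(W+E+1,W-E-1)}{\omega_{2W}(W+E,W-E)}=\frac{W+\delta-E}{W-\delta+E+1}
=\exp\Bigl(\frac{2\delta-2E-1}W+O(W^{-2})\Bigr).
\]
Consequently,
\[
\frac{\omega_{2W}(W+E_j,W-E_j)}{\omega_{2W}(W,W)}=\exp\Bigl(\frac{2\delta E_j-E_j^2}W+O(W^{-2})\Bigr).
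\]

\item At most $4n$ vertices remain. If such a vertex $j$ carries $p_j$ ends of new edges, then $m_j=2W+p_j$ and $\alpha_j,\beta_j=W+O(1)$. The number $\gamma_j=m_j-\alpha_j-\beta_j$ counts the new tokens at $j$ whose own edge does not end at $j$. For $m=2W+O(1)$ and $\alpha,\beta=W+O(1)$, the ratios \eqref{eq:r1} equal $\frac12+O(W^{-1})$, and the ratio \eqref{eq:r2} equals $\frac W2+O(1)$. Pass from $\omega_{2W}(W,W)$ to $\omega_{m_j}(W+p_j,W+p_j)$ by \eqref{eq:r2}. Then pass to $\omega_{m_j}(\alpha_j,\beta_j)$ by \eqref{eq:r1}, which lowers the sum of the two arguments by $p_j+\gamma_j$. We find
\[
\frac{\omega_{m_j}(\alpha_j,\beta_j)}{\omega_{2W}(W,W)}=W^{p_j}\,2^{\gamma_j}\bigl(1+O(W^{-1})\bigr).
\]
\end{enumerate}

We have $L=O(W)$ and $\sum p_j=2n$. So the chosen positions of the new tokens contribute
\[
2^{-n}\,W^{2n}\,2^{\sum\gamma_j}\exp\Bigl(-\frac2W\sum_{j=1}^LE_j(E_j-\delta)\Bigr)\bigl(1+O(W^{-1})\bigr)
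\]
to $F_{G_W}/F_{R_W}$. The exponential is bounded. Further, $\sum\gamma_j\le2n$, with equality unless some new token lies at an end of its own edge. The latter happens for only $O(W^{2n-1})$ choices of positions.

Let $\sigma$ be the vector of positions of the new tokens, multiplied by $2/W$. Then
\[
\frac2W\sum_jE_j(E_j-\delta)=\int_0^\infty E_\sigma(E_\sigma-\delta)\,ds+O(W^{-1}).
\]
Summation over the positions gives a Riemann sum for $\Phi_\bI(\delta)$, with cells of volume $(2/W)^{2n}$. Therefore
\[
\frac{F_{G_W}}{F_{R_W}}=2^{-n}\,W^{2n}\,2^{2n}\Bigl(\frac W2\Bigr)^{2n}\bigl(\Phi_\bI(\delta)+o(1)\bigr),
\]
as required.
\end{proof}

\begin{corollary}\label{cor:transfer}
Suppose that $\Phi_\bI(i\rho)\neq0$ for all $\rho$ in a finite set of real numbers. Then there is a chord diagram $D$ with connected intersection graph such that, for every $\rho$ in this set, $f_D\bigl((1+\rho^2)/4\bigr)$ has the same sign as $\Phi_\bI(i\rho)$.
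\end{corollary}

\begin{proof}
Take $D=D(G_W,N)$. First choose $W$ large by Lemma~\ref{lem:chain}, and then choose $N$ large by Lemma~\ref{lem:graphs}.
\end{proof}

\subsection{The Gaussian limit}

Let $K$ be a real symmetric $d\times d$ matrix, not necessarily positive semidefinite. The \textbf{Wick average} $\langle\cdot\rangle_K$ is the linear functional on polynomials in $X_1,\dots,X_d$ given by
\[
\langle X_{k_1}\cdots X_{k_m}\rangle_K=\sum\ \prod_{\{p,q\}}K_{k_pk_q},
\]
where the sum is over the partitions of $\{1,\dots,m\}$ into pairs $\{p,q\}$. Let $Z_1,\dots,Z_d$ be complex random variables whose real and imaginary parts are jointly Gaussian and centered. If $\Ex Z_kZ_{k'}=K_{kk'}$, with no complex conjugation, then Wick's formula gives $\Ex P(Z)=\langle P\rangle_K$.

The matrix that we need is
\begin{equation}\label{eq:K}
K_*=\begin{pmatrix}
2\pi&\frac{3\pi}2+1&\pi\\[2pt]
\frac{3\pi}2+1&2\pi&\frac{3\pi}2+1\\[2pt]
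\pi&\frac{3\pi}2+1&2\pi
\end{pmatrix}.
\end{equation}
Its quadratic form takes the value $2\pi-8<0$ on the vector $(1,-2,1)$. So $K_*$ has a negative eigenvalue.

\begin{Lemma}\label{lem:gauss}
Let $k_1,\dots,k_n\in\{1,2,3\}$ and $\mu_1,\dots,\mu_n\in\mathbb R$. For large $\rho>0$ put $\epsilon=\sqrt{2/\rho}$, and let the system $\bI=\bI(\rho)$ consist of the intervals
\[
I_v=\Bigl[\frac{k_v\pi}2,\ \frac{k_v\pi}2+2\pi+\epsilon\mu_v\Bigr].
\]
Then
\[
\lim_{\rho\to\infty}\Bigl(\frac\rho\epsilon\Bigr)^{2n}\Phi_{\rho^{-1}\bI}(i\rho)=\Bigl\langle\prod_{v=1}^n(X_{k_v}+\mu_v)^2\Bigr\rangle_{K_*}.
\]
\end{Lemma}

\begin{proof}
Let $B(s)$ be a standard Brownian motion, and put $\theta(s)=s+\epsilon B(s)$. For a real step function $E$ with compact support,
\[
\Ex\exp\Bigl(i\int E\,d\theta\Bigr)=\exp\Bigl(i\int E\,ds-\frac{\epsilon^2}2\int E^2ds\Bigr)=\exp\Bigl(-\frac1\rho\int E(E-i\rho)\,ds\Bigr).
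\]
Moreover, $\int E_\sigma\,d\theta=\sum_v\bigl(\theta(\sigma_v)+\theta(\sigma_v')-\theta(l_v)-\theta(r_v)\bigr)$. So \eqref{eq:scale} with $\lambda=1/\rho$ gives
\begin{equation}\label{eq:brown}
\rho^{2n}\,\Phi_{\rho^{-1}\bI}(i\rho)=\Ex\prod_{v=1}^n e^{-i\theta(l_v)-i\theta(r_v)}\Bigl(\int_{l_v}^{r_v}e^{i\theta(s)}ds\Bigr)^2 .
\end{equation}

Consider one factor, with $l=k\pi/2$ and $r=l+2\pi+\epsilon\mu$. The integral of $e^{is}$ over a period vanishes, so
\[
\frac1\epsilon\int_l^re^{i\theta(s)}ds=\int_l^{l+2\pi}e^{is}\,\frac{e^{i\epsilon B(s)}-1}{\epsilon}\,ds+\frac1\epsilon\int_{l+2\pi}^{l+2\pi+\epsilon\mu}e^{i\theta(s)}ds .
\]
As $\epsilon\to0$, this tends almost surely to $e^{il}(Z_k+\mu)$, where
\[
Z_k=i\int_l^{l+2\pi}e^{i(s-l)}B(s)\,ds=\int_l^{l+2\pi}\bigl(1-e^{i(s-l)}\bigr)\,dB(s).
\]
Its absolute value is at most $|\mu|+\int_l^{l+2\pi}|B(s)|\,ds$, and this bound has finite moments of all orders. The factor $e^{-i\theta(l)-i\theta(r)}$ has modulus $1$ and tends to $e^{-2il}$. By dominated convergence, the limit in the lemma equals $\Ex\prod_v(Z_{k_v}+\mu_v)^2$.

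It remains to find the covariances. Put $u=|k-k'|\pi/2$. Integrating over the overlap of the two periods, we get
\[
\Ex Z_kZ_{k'}=\int_u^{2\pi}(1-e^{is})(1-e^{i(s-u)})\,ds=(2\pi-u)+2\sin u-\sin u .
\]
Here $2\sin u$ comes from $-e^{is}-e^{i(s-u)}$, and $-\sin u$ comes from $e^{i(2s-u)}$. For $u=0,\pi/2,\pi$ these are the entries of \eqref{eq:K}.
\end{proof}

With $\psi'=e^{i\theta}$, each factor in \eqref{eq:brown} reads $(\psi(r)-\psi(l))^2/(\psi'(l)\psi'(r))$. Such expressions are familiar as the bilocal observables of the Schwarzian theory \cite{MTV}. We do not use any results of that theory.

\subsection{Wick averages with indefinite covariance}

An indefinite matrix gives a negative average to the square of some linear form. We have at our disposal only products of the squares $(X_k+\mu)^2$, each in a single variable. The next lemma shows that these suffice.

\begin{Lemma}\label{lem:wick}
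If a real symmetric matrix $K$ has a negative eigenvalue, then
\[
\Bigl\langle\prod_{v=1}^n(X_{k_v}+\mu_v)^2\Bigr\rangle_K<0
\]
for some indices $k_1,\dots,k_n$ and some real numbers $\mu_1,\dots,\mu_n$.
\end{Lemma}

\begin{proof}
Let $\mathcal Q$ be the set of positive multiples of such products. Call a real symmetric matrix $K$ \emph{good} if $\langle P\rangle_K\ge0$ for all $P\in\mathcal Q$. Taking $P=X_k^2$, we see that a good matrix has nonnegative trace.

We first show that if $K$ is good, $\eta>0$ and $\eta\|K\|<1$, then $K_\eta=K(1+\eta K)^{-1}$ is good. Write $K=O\diag(\lambda_k)O^{\mathsf T}$ with $O$ real orthogonal. Put $Y=O\diag(\sqrt{\lambda_k})\,\xi$, where $\xi$ is a standard real Gaussian vector and the square roots may be imaginary. Then
\[
\langle P\rangle_K=\Ex P(Y),\qquad \sum_kY_k^2=\sum_k\lambda_k\xi_k^2,\qquad\sum_k|Y_k|^2=\sum_k|\lambda_k|\xi_k^2 .
\]
For $P\in\mathcal Q$, the polynomials
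\[
P_N=P\prod_k\Bigl(1-\frac{\eta X_k^2}{4N}\Bigr)^{2N}
\]
also belong to $\mathcal Q$. We have $|P_N(Y)|\le|P(Y)|\exp\bigl(\frac\eta2\sum|\lambda_k|\xi_k^2\bigr)$, and the right-hand side is integrable because $\eta\|K\|<1$. Letting $N\to\infty$, we obtain
\[
0\le\Ex\Bigl[P(Y)\exp\Bigl(-\frac\eta2\sum_k\lambda_k\xi_k^2\Bigr)\Bigr]=\prod_k(1+\eta\lambda_k)^{-1/2}\cdot\langle P\rangle_{K_\eta}.
\]
The equality is the change of variables $\xi_k\mapsto\xi_k/\sqrt{1+\eta\lambda_k}$. So $K_\eta$ is good.

Now suppose that $K$ is good and that its least eigenvalue is $-\lambda<0$. Fix $0<\eta<1/\lambda$. The norms $\|K_{\eta'}\|$ are bounded for $0\le\eta'\le\eta$, and $(K_{\eta'})_{\eta''}=K_{\eta'+\eta''}$. Hence finitely many small steps show that $K_\eta$ is good. As $\eta\to1/\lambda$, the eigenvalue $-\lambda/(1-\eta\lambda)$ of $K_\eta$ tends to $-\infty$, while no eigenvalue exceeds $\|K\|$. So the trace of $K_\eta$ becomes negative, which is a contradiction.
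\end{proof}

\begin{corollary}\label{cor:neg}
There is $\rho_0>0$ such that for every $\rho\ge\rho_0$ some system of intervals $\bI$ satisfies $\Phi_\bI(i\rho)<0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:wick} to $K_*$, and use the resulting $k_v$ and $\mu_v$ in Lemma~\ref{lem:gauss}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We take $T=(1+\rho_0^2)/4$, with $\rho_0$ as in Corollary~\ref{cor:neg}. All the diagrams constructed below have connected intersection graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Assertion 1.} Write $-c=(1+\rho^2)/4$ with $\rho\ge\rho_0$. Corollaries~\ref{cor:neg} and~\ref{cor:transfer} give a diagram $D$ with $f_D(-c)<0$.

\medskip
\emph{Assertion 2.} Let $J\subset(\rho_0,\infty)$ be a nonempty open interval. By Corollary~\ref{cor:neg}, after shrinking $J$ we can find a system $\bI$ such that $\Phi_\bI(i\rho)<0$ for all $\rho\in J$. For $0\le\lambda\le1$, denote by $\Psi_\lambda(\rho)$ the right-hand side of \eqref{eq:scale} at $\delta=i\rho$. This function is continuous in $\lambda$, entire in $\rho$, and real for real $\rho$. On $J$ we have $\Psi_0>0$ and $\Psi_1<0$.

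Consider the set of $\lambda$ for which $\Psi_\lambda\ge0$ on $J$, and the set of $\lambda$ for which $\Psi_\lambda\le0$ on $J$. Both are closed and nonempty. They are disjoint: since $\Psi_\lambda(0)>0$, the entire function $\Psi_\lambda$ cannot vanish identically on $J$. As $[0,1]$ is connected, some $\lambda\in(0,1)$ belongs to neither set. For this $\lambda$, the function $\Phi_{\lambda\bI}(i\rho)$ takes both signs on $J$. By Corollary~\ref{cor:transfer}, so does $f_D\bigl((1+\rho^2)/4\bigr)$ for some diagram $D$. Hence $w_D$ has a root $-(1+\rho^2)/4$ with $\rho\in J$.

\medskip
\emph{Assertion 3.} Choose an integer $t_0\ge\max(T,2)$ and a diagram $D$ of order $n$ with $f_D(t_0)<0$. Let $D_N$ be obtained from $D$ by adding $N$ leaves. By Claim~\ref{claim:basic},
\[
f_{D_N}(t)=(t+1)^Nf_D(t).
\]
This is negative at $t_0$, so the coefficients of $w_{D_N}$ do not alternate in sign for any $N$. We show that unimodality fails for infinitely many $N$.

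Put $g(x)=x^nf_D(1/x)=\sum_{p=0}^ng_px^p$. Then $g_0=1$ and $g(1/t_0)<0$. The coefficient of $t^{n+N-k}$ in $f_{D_N}$ is the coefficient of $x^k$ in $(1+x)^Ng(x)$, that is,
\[
h(N,k)=\sum_{p=0}^ng_p\binom N{k-p}.
\]
If $N=(1+t_0)k$ and $k\to\infty$, then $h(N,k)\big/\binom Nk\to g(1/t_0)<0$. If instead $k$ is fixed and $N\to\infty$, then $h(N,k)\big/\binom Nk\to1$. So for every large $k$ there is a largest $N$ with $h(N,k)\le0$, and this $N$ is at least $3k$. For this $N$ we have $h(N,k)+h(N,k-1)=h(N+1,k)>0$, whence
\begin{equation}\label{eq:descent}
|h(N,k-1)|>|h(N,k)|.
\end{equation}

We claim that this descent occurs before the maximum. For $j\le N/3$ we have $\binom Nj\le2^j(3/2)^N\le1.9^N$. Thus
\[
|h(N,j)|\le1.9^N\sum_p|g_p|\qquad\text{for all } j\le k .
\]
On the other hand, fix $x_1\in(0.95,1)$ with $g(x_1)\ne0$. Evaluating $(1+x)^Ng(x)$ at $x_1$, we get
\[
\max_j|h(N,j)|\ge\frac{1.95^N\,|g(x_1)|}{N+n+1}.
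\]
For large $k$, it follows that $|h(N,j)|>|h(N,k)|$ for some $j>k$. Together with \eqref{eq:descent}, this shows that the sequence $|h(N,j)|$ is not unimodal. As $k$ is arbitrarily large and $N\ge3k$, we obtain infinitely many diagrams.
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:pos} leave a bounded range of negative values of $c$ undecided.

\begin{question*}
What is the largest $t_*$ such that no polynomial $w_D$ has a root in $(-t_*,0)$? Is it equal to $1/4$?
\end{question*}

\section{Appendix}

Here we prove Theorem~\ref{thm:hard}, and then describe what Theorem~\ref{thm:per} says about the coefficient of $c$.

\subsection{Shares that separate spin zero}

We regard a \textbf{share} as an arc diagram with a marked point different from the ends of the chords. To \textbf{surround} a segment of another arc diagram by a share, we place the two parts of the share immediately to the left and to the right of the segment. Denote by $y^m$ the share consisting of $m$ nested chords around the marked point. Denote by $H_{m,N}$ the share obtained from $y^m$ by surrounding its $m$ left ends by $N$ nested chords.

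For a share $H$ and a polynomial $P\in\mathbb Q[c][y]$, write $H\sim P$ if replacing $H$ by the linear combination $P$ of the shares $y^m$ preserves the value of the weight system on every diagram. By \eqref{eq:uk}, surrounding a cluster by $H$ then multiplies the contribution of its spin $k$ by $P(u_k)$.

\begin{Claim}[\cite{ZZ}]\label{claim:em}
There are monic polynomials $e_m(y)\in\mathbb Q[c][y]$ of degree $m=0,1,2,\dots$ such that:
\begin{enumerate}
\item if $y^m=\sum_{k\le m}\lambda_ke_k$, then $H_{m,N}\sim\sum_{k\le m}\lambda_ku_k^Ne_k$;
\item $e_m(u_k)\,e_k(c)=e_k(u_m)\,e_m(c)$;
\item $\displaystyle e_m(c)=\frac{m!}{(2m-1)!!}\prod_{j=1}^m\Bigl(c-\frac{j^2-1}4\Bigr)$.
\end{enumerate}
\end{Claim}

In the language of \cite{ZZ}, the first property says that the $e_m$ form the eigenbasis of the chord adding operator. Both sides of the second one equal the value of the symmetric bilinear form on $e_m$ and $e_k$.

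Fix a complex number $c\ne0$. Put $\Sigma=\{1\}$ if $c=3/4$, put $\Sigma=\{1,2\}$ if $c=2$, and put $\Sigma=\{1,2,3\}$ otherwise.

\begin{Lemma}\label{lem:sep}
There is a share $H\sim P$ such that $P(u_0)\ne0$ and the numbers $|P(u_k)/P(u_0)|$, $k\in\Sigma$, are either all less than $1$ or all greater than $1$.
\end{Lemma}

\begin{proof}
We have $(u_0,u_1,u_2,u_3)=(c,\,c-1,\,c-3,\,c-6)$. If $\operatorname{Re}c>3$ or $c\in\{3/4,2\}$, take $H=y$.

In the remaining cases, $e_k(c)\ne0$ for all $k$ by Claim~\ref{claim:em}. For $k=1,2,3$ we have
\[
\left|\frac{e_m(u_k)}{e_m(u_0)}\right|=\left|\frac{e_k(u_m)}{e_k(c)}\right|\longrightarrow\infty\qquad\text{as }m\to\infty .
\]
Choose $m$ so that these three ratios exceed $1$ and $|u_m|>|u_0|$. The function $x\mapsto|c-x|$ is convex, so $|u_m|>|u_k|$ for all $k<m$. Therefore the polynomial of $H_{m,N}$, divided by $u_m^N$, tends to $e_m$ as $N\to\infty$. Take $H=H_{m,N}$ with $N$ large.
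\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We use three known results.

\begin{Claim}\label{claim:known}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{CGW,CG})} Counting proper edge $3$-colorings of planar cubic graphs is $\#\mathrm P$-hard, even for simple graphs.
\item {\rm(\cite{Pe})} Label the edges of a plane cubic graph by $1,2,3$, and multiply the symbols $\varepsilon_{\alpha\beta\gamma}$ over the vertices, reading the labels counterclockwise. The sum over all labelings equals, up to sign, the number of proper edge $3$-colorings.
\item {\rm(\cite{JSV})} The permanent of a matrix with nonnegative entries admits a fully polynomial randomized approximation scheme.
\end{enumerate}
\end{Claim}

Let $G$ be a simple plane cubic graph with $\nu$ vertices, ordered arbitrarily. Form the diagram $D(G,0)$, listing the three points of each cluster in the counterclockwise order of the edges. Surround each cluster successively by $N$ copies of the share $H$ from Lemma~\ref{lem:sep}, and call the result $D_N$. The share $H$ depends only on $c$, so $D_N$ has $O(\nu(N+1))$ chords. Decomposing each cluster according to spin, we get
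\begin{equation}\label{eq:interp}
w_{D_N}(c)=\sum_{k_1,\dots,k_\nu\in\{0\}\cup\Sigma}C(k_1,\dots,k_\nu)\Bigl(\prod_{j=1}^\nu P(u_{k_j})\Bigr)^N,
\end{equation}
where the coefficients do not depend on $N$. For $c=3/4$ and $c=2$, we evaluate the weight system in the irreducible representation of dimension $2$ and $3$, respectively. Its endomorphism algebra contains only the spins in $\{0\}\cup\Sigma$, which justifies the range of summation.

The products in \eqref{eq:interp} take at most $(\nu+1)^3$ distinct values. By Lemma~\ref{lem:sep}, the value $P(u_0)^\nu$ occurs only for $k_1=\dots=k_\nu=0$. Collect the terms with equal products. The numbers $w_{D_N}(c)$ for $0\le N<(\nu+1)^3$ then determine $C(0,\dots,0)$ through a Vandermonde system. This system is solved in polynomial time over the fixed number field $\mathbb Q(c)$.

The spin $0$ component of $x_\alpha\otimes x_\beta\otimes x_\gamma$ is its antisymmetrization. Since $\sum\varepsilon_{\alpha\beta\gamma}x_\alpha x_\beta x_\gamma=ic$, this component contributes $\frac{ic}6\varepsilon_{\alpha\beta\gamma}$, up to a sign fixed by the order of multiplication. The number $\nu$ is even. By the second part of Claim~\ref{claim:known},
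\[
C(0,\dots,0)=\pm\Bigl(\frac c6\Bigr)^\nu\cdot\#\{\text{proper edge $3$-colorings of }G\}.
\]
As $c\ne0$, the first part of Claim~\ref{claim:known} proves $\#\mathrm P$-hardness.

If $-\frac14\le c<0$, then $c=a(a-1)$ with $0<a<1$, and the matrix $M_D(a)$ is nonnegative. Replacing $a$ and $1-a$ by rational numbers with relative error at most $\eta$ multiplies its permanent by a factor between $(1-\eta)^{2n}$ and $(1+\eta)^{2n}$. So the approximation scheme follows from Theorem~\ref{thm:per} and the third part of Claim~\ref{claim:known}. \qed

\subsection{Relation to complete graphs}

By Theorem~\ref{thm:per}, $f_D(a(1-a))$ is a sum over the ways to assign two of the points $1,\dots,2n$ to each chord, every point being used once. The point $1$ can only be assigned to its own chord, which gives a factor $a$. Divide by $a$ and put $a=0$. We see that the coefficient of $c$ in $w_D$ is $(-1)^{n-1}$ times the number of assignments in which every point $j>1$ goes to a chord $(l,r)$ with $l<j\le r$.

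For the diagram with chords $(k,n+k)$, whose intersection graph is $K_n$, the points $1$ and $2$ must go to the first chord. The assignments of the remaining points are exactly the Dellac configurations of size $n-1$, which are counted by the normalized median Genocchi numbers $1,1,2,7,38,\dots$ (see \cite{Fe}). This gives a direct proof of a theorem of Bigeni \cite{Bi}.

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem{BG} D.~Bar-Natan, S.~Garoufalidis, \emph{On the Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996), 103--133.

\bibitem{Bi} A.~Bigeni, \emph{A generalization of the Kreweras triangle through the universal $\mathfrak{sl}_2$ weight system}, arXiv:1712.05475.

\bibitem{CG} J.-Y.~Cai, A.~Govorov, \emph{The complexity of counting edge colorings for simple graphs}, arXiv:2010.04910.

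\bibitem{CGW} J.-Y.~Cai, H.~Guo, T.~Williams, \emph{The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems}, arXiv:1404.4020.

\bibitem{CDM} S.~Chmutov, S.~Duzhin, J.~Mostovoy, \emph{Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012.

\bibitem{ChL} S.~Chmutov, S.~Lando, \emph{Mutant knots and intersection graphs}, Algebr. Geom. Topol. 7 (2007), 1579--1598.

\bibitem{ChV} S.~Chmutov, A.~Varchenko, \emph{Remarks on the Vassiliev knot invariants coming from $\mathfrak{sl}_2$}, Topology 36 (1997), 153--178.

\bibitem{CMZ} P.~Cohen, Yu.~Manin, D.~Zagier, \emph{Automorphic pseudodifferential operators}, in: Algebraic Aspects of Integrable Systems, Birkh\"auser, 1997, 17--47.

\bibitem{Fe} E.~Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers}, Math. Res. Lett. 18 (2011), 1163--1178.

\bibitem{GL} S.~Garoufalidis, M.~Loebl, \emph{Random walks and the colored Jones function}, arXiv:math/0203012.

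\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012), 907--927.

\bibitem{JVW} F.~Jaeger, D.~Vertigan, D.~Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35--53.

\bibitem{JSV} M.~Jerrum, A.~Sinclair, E.~Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries}, J. ACM 51 (2004), 671--697.

\bibitem{KL} M.~Kazarian, S.~Lando, \emph{Weight systems and invariants of graphs and embedded graphs}, Russian Math. Surveys 77:5 (2022), 893--942; arXiv:2302.12153.

\bibitem{Ko} M.~Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. 16, Part 2 (1993), 137--150.

\bibitem{MTV} T.~Mertens, G.~Turiaci, H.~Verlinde, \emph{Solving the Schwarzian via the conformal bootstrap}, J. High Energy Phys. 2017, no.~8, 136.

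\bibitem{Pe} R.~Penrose, \emph{Applications of negative dimensional tensors}, in: Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.

\bibitem{V} V.~Vassiliev, \emph{Cohomology of knot spaces}, Adv. Soviet Math. 1 (1990), 23--69.

\bibitem{Za} P.~Zakorko, \emph{Values of the $\mathfrak{sl}_2$ weight system at chord diagrams with complete intersection graphs}, Sb. Math. 214:7 (2023).

\bibitem{ZZ} P.~Zakorko, P.~Zinova, \emph{Duality for the $\mathfrak{sl}_2$ weight system}, arXiv:2407.01144.

\bibitem{ZK} P.~Zinova, M.~Kazarian, \emph{Algebra of shares, complete bipartite graphs and $\mathfrak{sl}_2$ weight system}, Sb. Math. 214:6 (2023).

\end{thebibliography}

\end{document}
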